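\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{Question}[thm]{Question}

\newcommand{\cO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title{On direct images of general line bundles on curves in abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide Beauville's conjecture on direct images of general line bundles for all covers of elliptic curves by smooth curves in an abelian surface. The answer is a numerical condition on the N\'eron--Severi lattice, and it does not depend on the choice of the curve in its class. For a curve of genus $g$, the conjecture holds in every rank if the cover has degree at most $9(g-1)/2$. This bound is optimal for all even $g\geq 4$. More generally, we determine which semihomogeneous bundles have a theta divisor on a given smooth curve in the surface.
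\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be a cover of smooth projective curves of degree $n$, and $L$ a general line bundle on $X$. If $Y=\PP^1$, then the rank $n$ bundle $f_*L$ is balanced. This is because $L$ remains general, and hence non-special, after twisting by any line bundle from $Y$.

For $Y$ of positive genus, Beauville \cite{B00} conjectured that the direct image of a general vector bundle is semistable if $g(Y)=1$ and stable if $g(Y)\geq 2$; see also \cite[Conjecture 6.5]{B06}. He reduced the problem to line bundles, and he treated \'etale covers, covers of small degree and line bundles with $|\chi(L)|$ small. Coskun, Larson and Vogt \cite{CLV1} proved the conjecture for a general cover in each component of the Hurwitz space. Their survey \cite{CLV2} lists the case of arbitrary covers as open.

The argument for $\PP^1$ breaks down since one now has to twist by vector bundles from $Y$. Raynaud \cite{Ra} discovered that a stable bundle on $X$ of Euler characteristic $0$ may have a section after every twist by $\Pic^0(X)$. His examples are restrictions of semihomogeneous bundles on the Jacobian.

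We give a complete answer to both problems, the one of Beauville for line bundles and the one raised by Raynaud's examples, when the data come from an abelian surface containing $X$. This includes all covers of elliptic curves by curves of genus $2$. Neither the curve nor the surface is assumed to be general. We do not settle the conjecture for $g(Y)\geq 2$, or for other covers of elliptic curves.

\subsection{Results}
Let $A$ be a complex abelian surface and $X\subset A$ a smooth connected curve of genus $g\geq 2$, with class $h\in\NS(A)$. Let $U$ be a semihomogeneous bundle on $A$ of slope $\xi=c_1(U)/\rk(U)$, and suppose that $d=\xi\cdot h$ is an integer. A line bundle $L$ on $X$ with $\chi(L)=d$ then has $\chi(U^\vee\otimes L)=0$. We say that $U$ \emph{has a theta divisor on $X$} if $\Hom(U,L)=0$ for a general such $L$.

\begin{defn}\label{def:raynaud}
A \emph{Raynaud vector} for $(h,\xi)$ is a triple $(r,c,s)\in\ZZ\oplus\NS(A)\oplus\ZZ$ such that
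\[
c^2=2rs,\qquad (c-r\xi)\cdot h=1,\qquad (c-r\xi)^2>0.
\]
\end{defn}

\begin{thm}\label{thm:main1}
The bundle $U$ has a theta divisor on $X$ if and only if there is no Raynaud vector for $(h,\xi)$.
\end{thm}

This is proved in Theorem~\ref{thm:theta}. Raynaud's bundle of rank $4$ on a curve of genus $2$ is the simplest exception; see Example~\ref{ex:rank one}.

Now let $\pi\colon A\to Y$ be a surjective homomorphism to an elliptic curve, and $\Phi\in\NS(A)$ the class of a fiber. The restriction $f\colon X\to Y$ of $\pi$ is a cover of degree $n=h\cdot\Phi$.

\begin{thm}\label{thm:main2}
Let $L$ be a general line bundle on $X$ with $\chi(L)=d$. Then $f_*L$ is semistable if and only if there is no $(r,c,s)\in\ZZ\oplus\NS(A)\oplus\ZZ$ with
\begin{equation}\label{eq:criterion}
c^2=2rs,\qquad c\cdot h=rd+1,\qquad r\,\bigl(ns-d\,(c\cdot\Phi)\bigr)>0.
\end{equation}
\end{thm}

See Theorem~\ref{thm:direct}. The Hodge index theorem turns this criterion into an explicit range.

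\begin{thm}\label{thm:main3}
Let $V$ be a general vector bundle on $X$ of rank $k$ and arbitrary degree. Then $f_*V$ is semistable if $n\leq \frac92\,k(g-1)$, or if $A$ is not isogenous to $Y\times Y$.
\end{thm}

We prove this in Subsection~\ref{subsec:range}. For $k=1$ and every even $g\geq4$, Example~\ref{ex:sharp} shows that the conclusion can fail for the first value of $n$ beyond the bound. In genus $2$, the smallest degree of an exception is $7$.

\medskip

The condition in Definition~\ref{def:raynaud} has a known counterpart. Yanagida and Yoshioka \cite{YY1,YY2} showed that isotropic Mukai vectors of pairing $1$ govern those walls, in the sense of Bridgeland, at which a whole moduli space of sheaves on $A$ is destabilized. The cohomology of a general member of such a moduli space is studied in \cite{CNY}, and the link between stability and cohomological rank functions in \cite{LR}. For $g=2$, the line bundles on translates of $X$ fill their moduli space, and Theorem~\ref{thm:main1} is close to \cite{YY1}. For $g\geq3$ they form a subvariety of codimension $g-2$, to which results on general sheaves do not apply.

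Our main task is to show that $\Pic(X)$ nevertheless behaves like the whole moduli space. We use that it is Lagrangian and contains no rational curves. The idea of combining wall-crossing with the Lagrangian property, in order to treat every curve in a linear system, is due to Bayer \cite{Ba}; see also \cite{BL}. Those papers study one explicit wall, whereas here the wall and the destabilizing objects are not known in advance.

\subsection{Structure of the paper}
Section~\ref{sec:notation} contains our conventions. In Section~\ref{sec:prelim}, we collect what we need about semihomogeneous bundles and stability conditions. In Section~\ref{sec:extensions}, we restrict the ways in which a very general line bundle on $X$ can be an extension of two simple complexes. This yields Theorem~\ref{thm:main1} in Section~\ref{sec:theta}. Direct images and examples are the subject of Section~\ref{sec:direct}.

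\section{Notations and Conventions}\label{sec:notation}

We work over $\CC$ and keep $A$, $X$, $g$ and $h$ as in the introduction. Thus $h^2=2g-2$ and $h$ is ample. We write $J_d$ for the variety of line bundles $L$ on $X$ with $\chi(L)=d$. Sheaves on $X$ are viewed as sheaves on $A$, and $\Ext$ groups without a subscript are taken in the bounded derived category $D^b(A)$. Their dimensions are denoted by $\hom$ and $\ext^i$. An object $E$ is \emph{simple} if $\hom(E,E)=1$.

The \emph{Mukai vector} of $E\in D^b(A)$ is $v(E)=\ch(E)\in\ZZ\oplus\NS(A)\oplus\ZZ$. The Mukai pairing
\[
\langle (r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's
\]
is even, and $\chi(E,E')=-\langle v(E),v(E')\rangle$. Serre duality gives $\ext^i(E,E')=\ext^{2-i}(E',E)$. For $L\in J_d$ we have $v(L)=(0,h,d)$.

A non-zero class in $\NS(A)$ of square $0$ in the closure of the ample cone is a positive multiple of the class of an elliptic curve $C\subset A$; see \cite{Ka}. The map $X\to A/C$ has degree $h\cdot C$ and is not an isomorphism. Hence
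\begin{equation}\label{eq:two}
h\cdot C\geq 2\quad\text{for every elliptic curve } C\subset A.
\end{equation}

\section{Semihomogeneous bundles and stability conditions}\label{sec:prelim}

In Subsection~\ref{subsec:semihom}, we express the absence of a theta divisor by the existence of a map from a more positive bundle. In Subsection~\ref{subsec:stability}, we introduce the stability conditions that detect such a map.

\subsection{Semihomogeneous bundles}\label{subsec:semihom}
A vector bundle $U$ on $A$ is \emph{semihomogeneous} if each translate of $U$ is a twist of $U$ by a line bundle. We use the following facts due to Mukai \cite{Mu78,Mu81}; see also \cite{YY1}.

A semihomogeneous bundle of slope $\xi\in\NS(A)_\QQ$ is slope semistable and has Chern character $\rk(U)e^{\xi}$. It is an iterated extension of simple semihomogeneous bundles of slope $\xi$, and it has no higher cohomology if $\xi$ is ample. Duals and tensor products of semihomogeneous bundles are semihomogeneous. Every primitive isotropic Mukai vector of positive rank is the vector of a simple semihomogeneous bundle. The Fourier--Mukai equivalence $\mathcal S\colon D^b(A)\to D^b(\widehat A)$ preserves the Mukai pairing. If $N$ is an ample line bundle on $\widehat A=\Pic^0(A)$, then $\mathcal S^{-1}(N^{-1})$ is a semihomogeneous bundle of ample slope.

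\begin{lma}\label{lma:positive}
Let $U$ be semihomogeneous of slope $\xi$, and $L$ a line bundle on $X$. The following are equivalent.
\begin{enumerate}
\item $\Hom(U,L\otimes\alpha)\neq0$ for all $\alpha\in\widehat A$.
\item There is a semihomogeneous bundle $W$ of slope $\eta$, with $\eta-\xi$ ample, such that $\Hom(W,L)\neq0$.
\end{enumerate}
\end{lma}

\begin{proof}
Assume (1); we follow the construction of \cite{Ra}. Set $G=U^\vee\otimes L$. The complex $\mathcal S(G)$ lives in non-negative degrees, and by generic base change its cohomology sheaf in degree $0$ has positive rank. So there is a non-zero map $N^{-1}\to\mathcal S(G)$ for $N$ sufficiently ample. It corresponds to a non-zero map $\mathcal S^{-1}(N^{-1})\to G$, and we may take $W=U\otimes\mathcal S^{-1}(N^{-1})$.

Assume (2), and set $H=U^\vee\otimes W$. No twist $H\otimes\alpha$ has higher cohomology. By \cite[Proposition 2.13]{PP}, the evaluation map
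\[
\bigoplus_{\alpha\in B}H^0(A,H\otimes\alpha)\otimes\alpha^{-1}\to H
\]
is therefore surjective for each non-empty open set $B\subset\widehat A$. Composing with the non-zero map $H\to U^\vee\otimes L$, we find $\alpha\in B$ with $\Hom(U,L\otimes\alpha)\neq0$. The set of such $\alpha$ is thus dense. It is closed by semicontinuity.
\end{proof}

\subsection{Stability conditions}\label{subsec:stability}
Fix $\xi\in\NS(A)_\QQ$ with $d=\xi\cdot h\in\ZZ$. For an object $E$ with $v(E)=(r,c,s)$, write
\[
e^{-\xi}v(E)=\bigl(r,\gamma(E),z(E)\bigr),\qquad \gamma(E)=c-r\xi,\qquad z(E)=s-c\cdot\xi+\tfrac12r\xi^2.
\]
Multiplication by $e^{-\xi}$ preserves the Mukai pairing.

Let $\mathcal T$ be the category of sheaves all of whose torsion-free quotients have $h$-slope greater than $d$. Let $\mathcal F$ be the category of torsion-free sheaves all of whose subsheaves have $h$-slope at most $d$. The complexes with $H^{-1}\in\mathcal F$, $H^0\in\mathcal T$ and no other cohomology form an abelian category $\mathcal A$. For $t>0$, set
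\[
Z_t(E)=\tfrac12t^2h^2\rk(E)-z(E)+i\,t\,h\cdot\gamma(E).
\]

\begin{prop}\label{prop:bridgeland}
The following hold.
\begin{enumerate}
\item The pairs $\sigma_t=(Z_t,\mathcal A)$ are Bridgeland stability conditions. The semistable objects of a fixed phase form an abelian category of finite length. For a fixed object, stability is an open and semistability a closed condition on $t$.
\item A simple object $E$ of $\mathcal A$ satisfies $v(E)^2\geq0$.
\item A simple semihomogeneous bundle is $\sigma_t$-stable for all $t>0$.
\end{enumerate}
\end{prop}

For (1), see \cite{Br}, \cite{AB} and \cite[Sections 5 and 6]{MS}. In (2), the number $v(E)^2=\ext^1(E,E)-2$ is even, and $A$ carries no non-zero rigid objects by \cite[Section 15]{Br}. Statement (3) holds for all numerical stability conditions on $A$ by \cite{FLZ}.

A line bundle $L\in J_d$ lies in $\mathcal A$ and has $\gamma(L)=h$ and $z(L)=0$. So its phase is $1/2$ for all $t$. It is $\sigma_t$-stable if and only if $\operatorname{Re}Z_t(E)>0$ for each proper non-zero subobject $E\subset L$ in $\mathcal A$.

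\begin{lma}\label{lma:large t}
Every $L\in J_d$ is $\sigma_t$-stable for $t>1$.
\end{lma}

\begin{proof}
If $L$ is not $\sigma_t$-stable, it has a proper $\sigma_t$-stable subobject $E$ with $\operatorname{Re}Z_t(E)\leq0$. The long exact cohomology sequence shows that $E$ is a sheaf and that the kernel of the map of sheaves $E\to L$ is torsion-free. If $E$ had rank $0$, it would be $L(-D)$ for a non-zero effective divisor $D$ on $X$, and then $\operatorname{Re}Z_t(E)=\deg D>0$. So $r=\rk(E)\geq1$.

We have $0\leq h\cdot\gamma(E)\leq h^2$, and hence $\gamma(E)^2\leq h^2$ by the Hodge index theorem. With Proposition~\ref{prop:bridgeland} (2) we obtain
\[
r^2t^2h^2\leq 2r\,z(E)\leq\gamma(E)^2\leq h^2.
\]
Thus $t\leq1$.
\end{proof}

\section{Extensions through a general line bundle}\label{sec:extensions}

This section contains the step in which the generality of $L$ replaces the generality of $X$. It does not involve stability conditions.

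\begin{defn}
A \emph{simple decomposition} of $L\in J_d$ is an exact triangle
\[
E_1\xrightarrow{\ \iota\ }L\xrightarrow{\ q\ }E_2\xrightarrow{\ e\ }E_1[1]
\]
in which $E_1$ is a simple sheaf, $E_2$ is a simple object, $\Ext^i(E_2,E_1)=0$ for $i\leq0$, and $\Ext^i(E_1,E_2)=0$ for $i<0$.
\end{defn}

The maps $e$ and $q$ are non-zero, since $L$ and $E_1$ are indecomposable. Varying $e$ deforms $L$. Up to sign, the Kodaira--Spencer map of this deformation is
\[
\delta\colon\Ext^1(E_2,E_1)\to\Ext^1(L,L),\qquad e'\mapsto\iota[1]\circ e'\circ q.
\]

\begin{lma}\label{lma:KS}
The rank of $\delta$ is at least $\langle v(E_1),v(E_2)\rangle-1$.
\end{lma}

\begin{proof}
By Serre duality and the Riemann--Roch theorem,
\[
\ext^1(E_2,E_1)=\langle v(E_1),v(E_2)\rangle+\hom(E_1,E_2).
\]
We factor $\delta$ through $\Ext^1(L,E_1)$. The first map has kernel $\Hom(E_1,E_1)\,e=\CC e$. The kernel of the second is $\Hom(L,E_2)/\CC q$. Since
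\[
\hom(L,E_2)\leq\hom(E_2,E_2)+\hom(E_1,E_2)=1+\hom(E_1,E_2),
\]
the kernel of $\delta$ has dimension at most $1+\hom(E_1,E_2)$.
\end{proof}

Let $M$ be the moduli space of Gieseker stable sheaves on $A$ with Mukai vector $(0,h,d)$, for the polarization $h$. By \cite{Mu84}, it is smooth of dimension $2g$, and the Yoneda product followed by the trace defines a symplectic form $\Omega$ on it. The map $J_d\to M$ is injective on points and on tangent spaces, so it is a closed embedding. The form $\Omega$ vanishes on $J_d$, because the product of two classes in $\Ext^1_X(L,L)$ comes from $\Ext^2_X(L,L)=0$.

We also need the description of $\Omega$ in \cite[Chapter 10]{HL}. For a perfect complex $\mathcal E$ on $S\times A$, with $S$ smooth, let $\tau(\mathcal E)$ be the image of $\ch_2(\mathcal E)\in H^2(S\times A,\Omega^2_{S\times A})$ in
\[
H^0(S,\Omega_S^2)\otimes H^2(A,\cO_A)\simeq H^0(S,\Omega^2_S).
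\]
This commutes with restriction to open subsets of $S$. If $\mathcal E$ is a flat family of sheaves in $M$, then $\tau(\mathcal E)$ is the pull-back of $\Omega$, up to a fixed non-zero constant.

\begin{prop}\label{prop:key}
For $L\in J_d$ outside a countable union of proper closed subsets, every simple decomposition of $L$ satisfies $\langle v(E_1),v(E_2)\rangle\leq1$.
\end{prop}

\begin{proof}
A decomposition is determined by the map of sheaves $E_1\to L$. Using Quot schemes and relative Hom schemes, all such maps occur in countably many flat families over varieties. We stratify these so that the dimensions of all $\Ext$ groups between the $E_i$ are constant. The simple decompositions are then covered by countably many families
\[
\mathcal E_1\to\mathcal L\to\mathcal E_2\to\mathcal E_1[1]
\]
of simple decompositions over smooth irreducible affine varieties $S$. It is enough to prove the inequality for those families for which $S\to J_d$ is dominant.

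The spaces $\Ext^1(E_2,E_1)$ form a vector bundle on $S$. Let $p\colon P\to S$ be the bundle of lines in it. On $P\times A$ we have the universal extension
\[
p^*\mathcal E_1\to\mathcal E\to p^*\mathcal E_2\otimes\cO_P(-1)\to p^*\mathcal E_1[1].
\]
The classes $e$ give a section $\epsilon\colon S\to P$, along which the fibers of $\mathcal E$ are the line bundles $L$. Being a stable sheaf is an open condition in a family of complexes. So there is an open set $P^\circ\supset\epsilon(S)$ over which $\mathcal E$ is a flat family of stable sheaves. Let $m\colon P^\circ\to M$ be the induced morphism.

The form $m^*\Omega$ extends to a regular $2$-form on all of $P$, namely a multiple of $\tau(\mathcal E)$. Since the fibers of $p$ are projective spaces, this form is $p^*\omega$ for a $2$-form $\omega$ on $S$. Now $\omega=(m\circ\epsilon)^*\Omega=0$, as $m\circ\epsilon$ maps to $J_d$. Hence $m^*\Omega=0$.

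By generic smoothness, the closure of $m(P^\circ)$ is isotropic, and so it has dimension at most $g$. It is irreducible and contains $J_d$, which has dimension $g$. Therefore $m$ maps $P^\circ$ into $J_d$. A rational map from a projective space to an abelian variety is constant, so $m$ is constant on the fibers of $p$. Its differential along the fiber at a point of $\epsilon(S)$ is induced by $\delta$. Thus $\delta=0$, and we conclude by Lemma~\ref{lma:KS}.
\end{proof}

\section{Theta divisors}\label{sec:theta}

We keep the notation of Subsection~\ref{subsec:stability}. In Subsection~\ref{subsec:wall}, we attach a simple decomposition to each line bundle that loses stability. We combine this with Proposition~\ref{prop:key} in Subsection~\ref{subsec:existence}.

\subsection{The first wall}\label{subsec:wall}

\begin{lma}\label{lma:wall}
Suppose $L\in J_d$ is not $\sigma_t$-stable for some $t>0$. Then $L$ has a simple decomposition with the following property: if $\langle v(E_1),v(E_2)\rangle\leq1$, then $v(E_1)$ or $v(E_2)$ is a Raynaud vector for $(h,\xi)$.
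\end{lma}

\begin{proof}
Let $t_0$ be the supremum of those $t$ for which $L$ is not $\sigma_t$-stable. It is finite by Lemma~\ref{lma:large t}. By Proposition~\ref{prop:bridgeland} (1), $L$ is strictly $\sigma_{t_0}$-semistable. Let $\mathcal P\subset\mathcal A$ be the abelian category of $\sigma_{t_0}$-semistable objects of phase $1/2$. A non-zero $E\in\mathcal P$ satisfies
\begin{equation}\label{eq:wall}
z(E)=\tfrac12t_0^2h^2\rk(E),\qquad h\cdot\gamma(E)>0.
\end{equation}
In particular, $\operatorname{Re}Z_t(E)=\frac12(t^2-t_0^2)h^2\rk(E)$. Since $L$ is stable for $t>t_0$, each proper non-zero subobject of $L$ in $\mathcal P$ has positive rank. Choose one of minimal rank $\rho$, call it $E_1$, and set $E_2=L/E_1$. As in Lemma~\ref{lma:large t}, $E_1$ is a sheaf.

We check that this is a simple decomposition, working in $\mathcal P$. By minimality, a non-zero subobject of $E_1$ has rank at least $\rho$, so the quotient by it has rank at most $0$. Hence a non-zero endomorphism of $E_1$ is injective. Similarly, a non-zero quotient of $E_2$ has rank at most $-\rho$, and a proper subobject of $E_2$ has rank at least $0$. Hence a non-zero endomorphism of $E_2$ is surjective. As $\mathcal P$ has finite length, both objects are simple. The image of a non-zero map $E_2\to E_1$ would have rank at least $\rho$ and at most $-\rho$, so $\Hom(E_2,E_1)=0$. Negative $\Ext$ groups vanish between objects of $\mathcal A$.

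Set $v_i=v(E_i)$, $\gamma_i=\gamma(E_i)$ and $u=\rho^2t_0^2h^2>0$. The ranks of the $E_i$ are $\rho$ and $-\rho$, so \eqref{eq:wall} gives
\[
\gamma_i^2=v_i^2+u,\qquad\langle v_1,v_2\rangle=\gamma_1\cdot\gamma_2+u.
\]
By Proposition~\ref{prop:bridgeland} (2), we have $v_i^2\geq0$. Thus both $\gamma_i$ have positive square and positive degree. The Hodge index theorem yields
\[
\langle v_1,v_2\rangle>\gamma_1\cdot\gamma_2\geq\sqrt{\gamma_1^2\gamma_2^2}>\sqrt{v_1^2v_2^2}.
\]
If $\langle v_1,v_2\rangle\leq1$, it follows that $\langle v_1,v_2\rangle=1$ and that $v_i^2=0$ for some $i$. For this $i$, we have $\gamma_i\cdot h=\langle v_i,v(L)\rangle=1$ and $\gamma_i^2=u>0$. So $v_i$ is a Raynaud vector.
\end{proof}

\subsection{Existence of theta divisors}\label{subsec:existence}

\begin{thm}\label{thm:theta}
Let $U$ be a semihomogeneous bundle of slope $\xi$ with $d=\xi\cdot h\in\ZZ$. Then $\Hom(U,L)\neq0$ for all $L\in J_d$ if and only if there is a Raynaud vector for $(h,\xi)$.
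\end{thm}

\begin{proof}
Suppose $\Hom(U,L)\neq0$ for all $L\in J_d$, and fix $L$ as in Proposition~\ref{prop:key}. All twists $L\otimes\alpha$ with $\alpha\in\widehat A$ lie in $J_d$. So Lemma~\ref{lma:positive} provides a non-zero map $W\to L$, where $W$ is semihomogeneous of slope $\xi+\lambda$ and $\lambda$ is ample. The bundle $W$ lies in $\mathcal T$. By Proposition~\ref{prop:bridgeland} (3), it is an iterated extension of $\sigma_t$-stable objects of equal phase, and hence $\sigma_t$-semistable for all $t$. For small $t$,
\[
\operatorname{Re}Z_t(W)=\tfrac12\rk(W)\,(t^2h^2-\lambda^2)<0.
\]
Then $W$ has phase greater than $1/2$, and so $L$ is not $\sigma_t$-stable. Lemma~\ref{lma:wall} and Proposition~\ref{prop:key} now give a Raynaud vector.

Conversely, let $w=(r,c,s)$ be a Raynaud vector. Then $r\neq0$, since otherwise $(c-r\xi)^2=c^2=0$. We may assume $r>0$. Indeed, $(-r,c,-s)$ is a Raynaud vector for $(h,-\xi)$, and Serre duality on $X$ gives $\hom(U,L)=\hom(U^\vee,\omega_X\otimes L^{-1})$ for $L\in J_d$.

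Let $L\in J_d$. We have $\langle w,v(L)\rangle=c\cdot h-rd=1$. So $w$ is primitive, and it is the Mukai vector of a semihomogeneous bundle $W$. The sheaf $G=W^\vee\otimes L$ has $v(G)=(0,rh,-1)$. If $H^0(G\otimes\alpha)$ vanished for all $\alpha\in\widehat A$, then $\mathcal S(G)$ would be a shifted line bundle, with isotropic Mukai vector. This is impossible, as $v(G)^2=r^2h^2>0$. Thus some twist of $W$ by $\widehat A$ has a non-zero map to $L$. The class $c/r-\xi$ has positive square and positive degree, so it is ample. Hence $\Hom(U,L)\neq0$ by Lemma~\ref{lma:positive}.
\end{proof}

\begin{ex}\label{ex:rank one}
Suppose $\NS(A)=\ZZ h$, so that $\xi=dh/(2g-2)$. For $c=jh$, the conditions of Definition~\ref{def:raynaud} become $j^2(g-1)=rs$ and $j(2g-2)-rd=1$; the inequality is then automatic. The second equation makes $r$ coprime to $j(g-1)$, and the first forces $r=\pm1$. So $U$ fails to have a theta divisor on $X$ exactly when $d\equiv\pm1\pmod{2g-2}$. For $g=2$ and $U$ simple, these are the bundles of rank $4$ found by Raynaud.
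\end{ex}

\section{Direct images}\label{sec:direct}

In this section, $\pi\colon A\to Y$ is a surjective homomorphism to an elliptic curve, with fiber class $\Phi$, and $f=\pi|_X$ has degree $n=h\cdot\Phi$. We derive the numerical criterion in Subsection~\ref{subsec:criterion} and Theorem~\ref{thm:main3} in Subsection~\ref{subsec:range}. The examples in Subsection~\ref{subsec:examples} show that the bound cannot be raised.

\subsection{Characterizing semistability}\label{subsec:criterion}

\begin{thm}\label{thm:direct}
If \eqref{eq:criterion} has no solution, then $f_*L$ is semistable for a general $L\in J_d$. Otherwise, $f_*L$ is unstable for every $L\in J_d$.
\end{thm}

\begin{proof}
The bundle $f_*L$ has rank $n$ and degree $d$. By \cite{At}, there are infinitely many stable bundles $T$ on $Y$ of slope $d/n$, and they are semihomogeneous. If $f_*L$ is semistable, then $\Hom_Y(T,f_*L)=0$ unless $T$ is one of its Jordan--H\"older factors. If $f_*L$ has a subbundle $F$ of larger slope, then $\chi(T,F)>0$, and so $\Hom_Y(T,f_*L)\neq0$ for all $T$.

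We have $\Hom_Y(T,f_*L)=\Hom(\pi^*T,L)$, and $\pi^*T$ is semihomogeneous of slope $\xi=\frac dn\Phi$. By Theorem~\ref{thm:theta}, some $f_*L$ is therefore semistable if and only if there is no Raynaud vector for $(h,\xi)$. In that case the general one is semistable, by openness. Finally, if $c^2=2rs$, then
\[
(c-r\xi)\cdot h=c\cdot h-rd,\qquad (c-r\xi)^2=\frac{2r}{n}\bigl(ns-d\,(c\cdot\Phi)\bigr).
\]
So the Raynaud vectors are the solutions of \eqref{eq:criterion}.
\end{proof}

\subsection{A range of degrees}\label{subsec:range}

\begin{lma}\label{lma:hodge}
Let $(r,c,s)$ be a solution of \eqref{eq:criterion}. Set $a=c\cdot\Phi$, $\kappa=ns-da$ and $m=a-r\kappa$. Then
\[
2\leq m<a\qquad\text{and}\qquad mn>(g-1)a^2.
\]
In particular, $n>\frac92(g-1)$. Moreover, $A$ is isogenous to $Y\times Y$.
\end{lma}

\begin{proof}
The class $c-r\frac dn\Phi$ is ample, so $a>0$. Since $r\kappa>0$, we have $m<a$. The class $\Phi'=ac-rs\Phi$ satisfies
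\[
\Phi'^2=0,\qquad\Phi'\cdot\Phi=a^2,\qquad\Phi'\cdot h=m.
\]
By the first two equations, it is a positive multiple of the class of an elliptic curve. So $m\geq2$ by \eqref{eq:two}.

The class $a^2h-m\Phi-n\Phi'$ is orthogonal to $\Phi$ and $\Phi'$, and its square is $2a^2\bigl((g-1)a^2-mn\bigr)$. By the Hodge index theorem, $mn\geq(g-1)a^2$, with equality if and only if $h$ lies in the rational span of $\Phi$ and $\Phi'$.

Suppose equality holds, and let $\nu$ be the valuation at a prime. If $\nu(n)<\nu(a)$, then $\nu(m)>\nu(a)$. If $\nu(n)\geq\nu(a)$, then $\nu(\kappa)\geq\nu(a)$, and so $\nu(m)\geq\nu(a)$. Thus $a$ divides $m$, which contradicts $0<m<a$.

Hence the inequality is strict, and $\NS(A)$ has rank at least $3$. As $A$ is isogenous to the product of $Y$ with an elliptic curve, the two factors must be isogenous. Finally, $a^2/m\geq(m+1)^2/m\geq9/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
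For $k=1$, combine Theorem~\ref{thm:direct} and Lemma~\ref{lma:hodge}. For larger $k$, we use Beauville's reduction to line bundles \cite{B00}.

Direct image under an \'etale cover preserves semistability. Passing to the Stein factorization, we may therefore assume that $\pi$ has connected fibers. Choose an isogeny $Y'\to Y$ of degree $k$. Then $A'=A\times_YY'$ is an abelian surface isogenous to $A$. The preimage $X'\subset A'$ of $X$ is smooth and ample, hence connected. It has genus $k(g-1)+1$ and degree $n$ over $Y'$.

By the case of line bundles, a general line bundle $L'$ on $X'$ of any given degree has semistable direct image on $Y'$, and hence on $Y$. The direct image $V$ of $L'$ on $X$ is thus a bundle of rank $k$ with $f_*V$ semistable, and $\chi(V)=\chi(L')$ is arbitrary. The claim follows, since semistability is open and the stack of bundles on $X$ of fixed rank and degree is irreducible.
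\end{proof}

\subsection{Sharpness}\label{subsec:examples}

\begin{ex}\label{ex:sharp}
Let $Y$ be any elliptic curve and $A=Y\times Y$. Let $F_1$, $F_2$ and $\Delta$ be the classes of the curves $x=0$, $y=0$ and $x=y$. For $b\geq1$, set $h=bF_1+F_2+\Delta$. Then $h^2=4b+2\geq6$, and every elliptic curve has degree at least $2$ with respect to $h$. So a line bundle of class $h$ is base point free \cite[Section 10.1]{BiL}. Let $X$ be any smooth curve of this class. It has genus $g=2b+2$.

Take $\pi(x,y)=2x-3y$. The intersection numbers of $\Phi$ with $F_1$, $F_2$ and $\Delta$ are $9$, $4$ and $1$. Thus
\[
n=9b+5=\tfrac92(g-1)+\tfrac12.
\]
The class $c=F_1-F_2-2\Delta$ has $c^2=-2$, $c\cdot h=-3b-1$ and $c\cdot\Phi=3$. For $d=-3b-2$, the vector $(1,c,-1)$ solves \eqref{eq:criterion}, with $ns-3d=1$. Hence no line bundle in $J_d$ has semistable direct image.
\end{ex}

If $g=2$ and $A$ is the Jacobian of $X$, then every map from $X$ to an elliptic curve extends to $A$. In this case the bound can be improved slightly.

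\begin{prop}\label{prop:genus two}
Let $f\colon X\to Y$ be a cover of an elliptic curve by a curve of genus $2$, of degree $n\leq6$. Then a general line bundle on $X$ of any degree has semistable direct image.
\end{prop}

\begin{proof}
Suppose \eqref{eq:criterion} has a solution. The inequalities of Lemma~\ref{lma:hodge} leave the cases $(n,a,m)=(5,3,2)$, $(6,3,2)$ and $(6,4,3)$. In each of them $r\kappa=1$, so $n$ and $a$ are coprime. This rules out $n=6$.

Let $n=5$. Replacing $(d,r,s)$ by its negative if needed, we may assume $r=\kappa=1$, so that $5s-3d=1$. The substitution $(d,c,s)\mapsto(d+5,c+\Phi,s+3)$ preserves \eqref{eq:criterion}, and hence we may assume $d=3$ and $s=2$. Then $c^2=c\cdot h=4$. The class $2c-h-\Phi$ has square $0$ and degree $1$, which contradicts \eqref{eq:two}.
\end{proof}

\begin{ex}
Degree $7$ does occur. Let $A=C\times C'$, where $C$ and $C'$ are elliptic curves without complex multiplication that are related by an isogeny of degree $5$. Then $\NS(A)=\ZZ^3$, with $(u_1,u_2,u_3)^2=2(u_1u_2-5u_3^2)$. The classes of elliptic curves have the form $(x^2,5y^2,xy)$ or $(5x^2,y^2,xy)$. Their degrees with respect to the principal polarization $h=(2,3,1)$ are congruent to $3x^2$ or $2y^2$ modulo $5$, and so differ from $1$. Thus $h$ is the class of a smooth curve of genus $2$.

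The class $\Phi=(9,5,3)$ is that of an elliptic curve, and $n=h\cdot\Phi=7$. For $c=(3,2,1)$ we have $c^2=2$ and $c\cdot h=c\cdot\Phi=3$. So $(1,c,1)$ solves \eqref{eq:criterion} with $d=2$.
\end{ex}

\begin{rmk}
Smoothness of the curve inside $A$ is needed in the proof of Proposition~\ref{prop:key}. If $X$ only maps birationally onto a singular curve in $A$, then $\Pic(X)$ is still isotropic in the moduli space, but it has less than half the dimension. Our argument then gives no bound on $\langle v(E_1),v(E_2)\rangle$ of the required strength, and we cannot answer the following.
\end{rmk}

\begin{Question}
Is there a numerical criterion as in Theorem~\ref{thm:main2} for normalizations of singular curves in $A$?
\end{Question}

\end{document}
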